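# Weyl Tensors, Vacuum Spacetimes & Holographic Noncommutativity Beyond Yang-Baxter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homogeneous Yang-Baxter deformations of AdS₅ have an undeformed open string metric and coupling, and a noncommutative (NC) structure $\Theta$ given by the $r$-matrix [arXiv:1705.02063]. It has since been conjectured that, conversely, the field equations force every bi-Killing $\Theta$ to solve the classical Yang-Baxter equation. We disprove this and find the correct statement. A bi-Killing deformation of AdS₅×S⁵ solves generalized supergravity if and only if its Yang-Baxter tensor is conjugate to $C^{\mu\nu\rho\sigma}P_\mu\wedge P_\nu\wedge M_{\rho\sigma}$, where $C$ is a four-dimensional Weyl tensor. Yang-Baxter deformations are the case $C=0$. Every vacuum spacetime with a simply transitive group of homotheties gives a solution, and all solutions of Petrov type I, II or D arise from such spacetimes. One example is a smooth background of ordinary type IIB supergravity. We also determine exactly which boundary data fix $\Theta$ in the bulk.

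## 1 Introduction

Yang-Baxter (YB) $\sigma$-models [1] provide a large family of integrable deformations of the AdS₅×S⁵ superstring. Their target spaces solve generalized supergravity [2], and they solve ordinary supergravity when the $r$-matrix is unimodular [3]. They are expected to be dual to twisted gauge theories [4]. Araujo, Bakhmatov, Ó Colgáin, Sakamoto, Sheikh-Jabbari and Yoshida [5] showed that these backgrounds are simple in the open string variables of [6]. The metric is AdS₅, the coupling is constant, and the deformation resides in the bivector

$$\Theta^{MN}=\eta\,r^{ij}k_i^Mk_j^N,\qquad [k_i,k_j]=c_{ij}{}^lk_l .\tag{1.1}$$

Here $k_i$ are Killing vectors and the constant antisymmetric matrix $r$ solves the homogeneous classical Yang-Baxter equation (cYBE) $T=0$, where

$$T^{ijk}=r^{ia}r^{jb}c_{ab}{}^k+\text{cyclic in }(i,j,k).\tag{1.2}$$

They also identified the Killing vector of generalized supergravity as $I^N=\nabla_M\Theta^{MN}$.

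One can apply the map from open to closed string variables with any antisymmetric $r$. It was proposed in [7] that the field equations are then equivalent to the cYBE, and evidence was given in [8, 9]. Sufficiency has since been proved for general backgrounds [10, 11, 12, 13]. The case for necessity rests on examples and on the fact that the field equations contain contractions of $T$.

There were reasons for caution. The modified cYBE can be accommodated if the dilaton is shifted by hand [9]. A solution of the modified cYBE also deforms the fundamental string background, which has $B\neq0$ [14]. In the pure spinor analysis of [15], $T$ enters only modulo a subspace. To our knowledge, however, the exact condition on $r$ has not been found, even for AdS₅.

In this paper we find it. Our results are the following.

1. Take any type II solution with $B=0$ that is invariant under the $k_i$. Its deformation by (1.1) solves generalized supergravity for all $\eta$ if and only if two tensor fields vanish:
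$$R^{MNP}\equiv T^{ijk}k_i^Mk_j^Nk_k^P=0,\qquad \Sigma^{MN}\equiv T^{ijk}k_i^M[k_j,k_k]^N=0.\tag{1.3}$$
We call these the *weak YB equations*. Both contractions appear in the NS sector calculations of [8, 9, 11]. We add that they are the exact conditions, with RR fields and $I\neq0$ included.

2. Our main result solves (1.3) for AdS₅×S⁵. A real $r\in\Lambda^2(\mathfrak{so}(4,2)\oplus\mathfrak{so}(6))$ gives a solution for all $\eta$ if and only if, after a conformal transformation,
$$T=C^{\mu\nu\rho\sigma}\,P_\mu\wedge P_\nu\wedge M_{\rho\sigma},\tag{1.4}$$
where $C$ is constant, traceless and has the symmetries of a Riemann tensor.

3. Every four-dimensional vacuum spacetime with a simply transitive group of homotheties defines a solution, and $C$ is its Weyl tensor. Conversely, if $r\in\Lambda^2\mathfrak{so}(4,2)$ satisfies (1.4) with $C$ of Petrov type I, II or D, then $r$ comes from such a spacetime together with a two-cocycle.

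4. The conjectured equivalence with the cYBE fails even in ordinary supergravity. The NC structure
$$\Theta=\eta\,\partial_3\wedge(x^+\partial_2-x^2\partial_-)\tag{1.5}$$
is bi-Killing and gives a type IIB solution that is smooth on the Poincaré patch. It satisfies neither the homogeneous nor the modified cYBE.

5. Any bi-Killing $\Theta$ on AdS₅ is determined by its boundary value together with $I$. The boundary value alone is not enough, even among YB deformations. This gives a precise form to the "holographic noncommutativity" of [5].

We review the map and the field equations in section 2, and prove results 1, 2 and 3 in sections 3, 4 and 5. Section 6 contains the examples, section 7 treats holography, and section 8 concludes. Two longer arguments are placed in the appendices.

## 2 Review of the open-closed string map

Let $(G,\Phi_0,Q_0)$ be a type II solution with $B=0$, where $Q_0$ is the sum of the RR field strengths and their duals. We absorb $\eta$ into $r$, restoring it only to count powers. The deformed fields are [5, 7, 9, 16]

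$$g+B=(G^{-1}+\Theta)^{-1},\qquad e^{-2\Phi}\sqrt{-g}=e^{-2\Phi_0}\sqrt{-G}\equiv\Omega,$$
$$Q\equiv e^{B}\wedge F=e^{\sigma}Q_0,\qquad \sigma=\tfrac12r^{ij}\iota_i\iota_j,\qquad I=\tfrac12r^{ij}[k_i,k_j].\tag{2.1}$$

Here $\iota_i$ is contraction with $k_i$, and we work where $G^{-1}+\Theta$ is invertible. The vector $I$ is the divergence of $\Theta$ with respect to $\Omega$. For $T=0$ these formulas give the YB backgrounds. For general $r$ they define what we mean by a bi-Killing deformation.

We write the field equations using the bundle $TM\oplus T^*M$, with pairing and bracket

$$\langle X+\alpha,Y+\beta\rangle=\alpha(Y)+\beta(X),\qquad [X+\alpha,Y+\beta]=[X,Y]+\mathcal L_X\beta-\iota_Yd\alpha .$$

The derivative of a function $h$ along the vector part of $u$ is denoted $u\cdot h$. The NS fields define two orthogonal subbundles and a divergence,

$$V_\pm=\{X+(B\pm g)X\},\qquad \operatorname{div}u=\operatorname{div}_\Omega u-2\langle I,u\rangle .$$

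For sections $a$ of $V_+$ and $b$ of $V_-$, put $D_ba=[b,a]_+$ and $D_ab=[a,b]_-$. Choose frames $e_m$ of $V_+$ and $e_{\bar p}$ of $V_-$ with constant inner products, write $e_A$ for their union, and let $F_{ABC}=\langle[e_A,e_B],e_C\rangle$. Define

$$\operatorname{GRic}(a,b)=\operatorname{div}D_ba-b\cdot\operatorname{div}a-\operatorname{Tr}_{V_+}\big(c\mapsto D_{D_cb}\,a\big),\tag{2.2}$$
$$\mathcal R=\operatorname{div}e^m\operatorname{div}e_m+2e^m\cdot\operatorname{div}e_m-\tfrac16F_{mnp}F^{mnp}-\tfrac12F_{mn\bar p}F^{mn\bar p}.\tag{2.3}$$

We use the following result of Ševera and Valach [17], which extends [18] to $I\ne0$. When $I$ preserves all the fields, the equations of generalized supergravity are

$$\operatorname{GRic}(a,b)=\text{const}\times\frac{(aQ,bQ)}{\Omega},\qquad \mathcal R=0,\qquad (d-\iota_I)Q=0,\tag{2.4}$$

together with the self-duality of $Q$ with respect to $V_+$. Here $(\,,)$ is the Mukai pairing and $(X+\alpha)Q=\iota_XQ+\alpha\wedge Q$. Our sign for $I$ is that of appendix C of [5].

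## 3 "Weak" Yang-Baxter equations

The deformation (2.1) is a pointwise $O(10,10)$ rotation, so the algebraic terms in (2.4) are unchanged. Only the terms with derivatives need to be followed. This strategy is familiar from [12, 13, 16], and the connection that appears in (3.6) is the one studied by Boucetta [19]. We keep $T$ arbitrary and do not assume an invariant frame.

For a section $u$, write $u_i=\langle k_i,u\rangle$, $u^i=r^{ij}u_j$ and $\mathcal L_iu=[k_i,u]$. The rotation is

$$Ou=u+u^ik_i.\tag{3.1}$$

It maps the undeformed $V_\pm$ to the deformed ones, and it acts on forms as $e^\sigma$. It therefore preserves self-duality and the right-hand side of the first equation in (2.4). A prime will denote a deformed quantity pulled back by $O$. We will repeatedly use

$$u^iv_i=-u_iv^i,\qquad k_i\cdot u_j=(\mathcal L_iu)_j+c_{ij}{}^lu_l,\qquad [u,v]_j=u\cdot v_j-v\cdot u_j+\langle\mathcal L_ju,v\rangle.\tag{3.2}$$

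The operators $\mathcal L_i$ preserve the undeformed $V_\pm$, $D$ and $\operatorname{div}$.

### 3.1 Proof of the criterion (1.3)

The Leibniz rules for the bracket give

$$[Ou,Ov]=[u,v]+u^i\mathcal L_iv-v^i\mathcal L_iu+\big(Ou\cdot v^l-Ov\cdot u^l+u^iv^jc_{ij}{}^l\big)k_l,$$

where the terms $v^idu_i+v_idu^i$ have cancelled. Pairing with $Ow$ and using (3.2), we find

$$\langle[u,v]',w\rangle=\langle[u,v],w\rangle+u^i\langle\mathcal L_iv,w\rangle-v^i\langle\mathcal L_iu,w\rangle+w^i\langle\mathcal L_iu,v\rangle+T^{ijk}u_iv_jw_k.\tag{3.3}$$

Since $k_i\cdot u^i=(\mathcal L_iu)^i+2\langle I,u\rangle$, the divergence becomes

$$\operatorname{div}'u=\operatorname{div}u+(\mathcal L_iu)^i.\tag{3.4}$$

On forms, $[d,\sigma]=\iota_I-r^{ij}\iota_i\mathcal L_j$. One more commutator with $\sigma$ gives

$$e^{-\sigma}(d-\iota_I)e^\sigma=d-r^{ij}\iota_i\mathcal L_j-\tfrac16T^{ijk}\iota_i\iota_j\iota_k.\tag{3.5}$$

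We first show that $R=0$ is necessary. By (3.3) and (3.4), $\operatorname{GRic}'$ is a polynomial in $\eta$. Its quartic term comes only from the trace in (2.2), and is a nonzero multiple of $R^{MPQ}R^N{}_{PQ}$. This must vanish if (2.4) holds for all $\eta$. In an orthonormal frame, its $00$ component is a sum of squares, which forces $R^{0PQ}=0$. Its trace is then the sum of the squares of the remaining components, so $R=0$.

Now assume $R=0$. This is the Jacobi identity for $\Theta$. The divergence of a Poisson bivector preserves that bivector, so $I$ preserves all the deformed fields. The RR equation holds by (3.5), because $Q_0$ is closed and invariant. Equation (3.3) reduces to

$$D'_ba=D_ba+b^i\mathcal L_ia,\qquad D'_ab=D_ab+a^i\mathcal L_ib.\tag{3.6}$$

Insert (3.4) and (3.6) into (2.2), remembering that $b$ now differentiates along $Ob$. The terms linear in $r$ are

$$\operatorname{div}(b^i\mathcal L_ia)+(\mathcal L_iD_ba)^i-b^ik_i\cdot\operatorname{div}a-b\cdot(\mathcal L_ia)^i-(D_{\mathcal L_ib}a)^i-(D_{\mathcal L_ia}b)^i .$$

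By invariance of $D$ and $\operatorname{div}$, they equal $(\mathcal L_ia)\cdot b^i-b\cdot(\mathcal L_ia)^i+[b,\mathcal L_ia]^i$. This vanishes by the last identity in (3.2), as $V_+\perp V_-$. The quadratic terms are

$$\big(\mathcal L_l(b^i\mathcal L_ia)\big)^l-b^ik_i\cdot(\mathcal L_la)^l-(\mathcal L_lb)^i(\mathcal L_ia)^l$$
$$=r^{ij}c_{lj}{}^kb_k(\mathcal L_ia)^l+b^ic_{li}{}^k(\mathcal L_ka)^l-b^ir^{lj}c_{ij}{}^k(\mathcal L_la)_k=-T^{ijk}b_i(\mathcal L_ka)_j .$$

Let $\alpha,\beta$ be the one-form parts of $a,b$. The part of $(\mathcal L_ka)_j$ antisymmetric in $j,k$ is $\frac12\alpha([k_j,k_k])-\frac12d\alpha(k_j,k_k)$, and the second term drops out because $R=0$. The analogous calculation for $\mathcal R$ is in appendix A. Together they give

$$\operatorname{GRic}'(a,b)=\operatorname{GRic}(a,b)-\tfrac12\Sigma^{MN}\beta_M\alpha_N,\qquad \mathcal R'=\mathcal R+\tfrac14G_{MN}\Sigma^{MN}.\tag{3.7}$$

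The remaining field equations therefore hold if and only if $\Sigma=0$. This proves result 1.

If only the AdS₅ factor of AdS₅×S⁵ is deformed, a single value $\eta\neq0$ is enough, and the formula for $I$ need not be assumed. Indeed, replace $I$ by $I+J$. By (3.5) the RR equation reads $\iota_JF_5+\frac16T^{ijk}\iota_i\iota_j\iota_kF_5=0$, with $F_5=4(\omega_{\rm AdS_5}+\omega_{\rm S^5})$. The two terms have different degrees, so $J=0$ and $R=0$.

## 4 AdS₅×S⁵ & Weyl tensors

We solve (1.3) in two steps. First we treat it as a linear condition on an arbitrary antisymmetric tensor $T$. Then we use the fact that $T$ is built from a real $r$.

### 4.1 The linear problem

Consider one factor, AdS₅ or S⁵, as a quadric in six dimensions. Its complexified isometry algebra is $\mathfrak g=\Lambda^2W$ with $W=\mathbb C^6$, and the Killing vector of $u\wedge v$ at the point $X$ is $X(u)v-X(v)u$. The tensors $R$ and $\Sigma$ are homogeneous polynomials in $X$. If they vanish on an open part of the quadric, they vanish for all $X$.

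We need the standard $GL(W)$ decompositions [20]

$$\Lambda^2\mathfrak g=(2,1,1),\qquad \Lambda^3\mathfrak g=(3,1,1,1)\oplus(2,2,2).\tag{4.1}$$

The maps $r\mapsto\Theta$ and $T\mapsto R$ are nonzero and $GL(W)$-equivariant. Hence the first is injective. The second takes values in $S^3W\otimes\Lambda^3W=(4,1,1)\oplus(3,1,1,1)$, so its kernel is exactly $(2,2,2)$. Under $\mathfrak g$ this kernel splits as

$$(2,2,2)=\mathbf{35}\oplus\overline{\mathbf{35}}\oplus\mathbf{84}\oplus\mathbf{20'}\oplus\mathbf 1.\tag{4.2}$$

Let $t_i$ be the abstract generators. The tensor $\Sigma$ depends on $T$ only through $T^{ijk}t_i\otimes[t_j,t_k]\in\mathfrak g\otimes\mathfrak g$. The space $\mathfrak g\otimes\mathfrak g$ contains no $\mathbf{35}$ or $\overline{\mathbf{35}}$, so $\Sigma$ vanishes on these two summands.

It contains each of $\mathbf{84}$, $\mathbf{20'}$ and $\mathbf 1$ once, as the Weyl, traceless Ricci and scalar parts of a six-dimensional Riemann tensor. To see that none of the three is killed, take $T=M_{12}\wedge M_{23}\wedge M_{31}$. It lies in (4.2), because the orbits of $SO(3)$ are two-dimensional. Its image is a nonzero multiple of the Riemann tensor of $S^3\times\mathbb R^3$, all three of whose parts are nonzero.

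Finally, $\Sigma$ is obtained by contracting the first and third indices of this Riemann tensor with $X$. If the result is zero for all $X$, then the tensor is zero. We conclude that

$$R=\Sigma=0\quad\Longleftrightarrow\quad T\in\mathbf{35}\oplus\overline{\mathbf{35}}.\tag{4.3}$$

On the product AdS₅×S⁵, the injectivity of $r\mapsto\Theta$ shows that $R=0$ removes the mixed components of $T$. Each of the two remaining components is the YB tensor of the projection of $r$ to that factor, and each is subject to (4.3). We may therefore study the factors separately.

### 4.2 Proof of $T=C\,P\wedge P\wedge M$

Write $\mathfrak g=\mathfrak{sl}(\mathbb T)$, where $\mathbb T=\mathbb C^4$ is twistor space. We regard $X\in\mathfrak g$ as the bilinear form $X(y,p)=p(Xy)$, with $y\in\mathbb T$ and $p\in\mathbb T^*$. The $\mathbf{35}$ and its dual each occur once in $\Lambda^3\mathfrak g$, since $E_{12}\wedge E_{13}\wedge E_{14}$ spans its weight space. Thus (4.3) says that

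$$T(y_1,p_1;y_2,p_2;y_3,p_3)=\epsilon\big(p_1,p_2,p_3,f(y_1,y_2,y_3,\cdot)\big)+\epsilon\big(y_1,y_2,y_3,\tilde f(p_1,p_2,p_3,\cdot)\big),\tag{4.4}$$

for a quartic form $f$ on $\mathbb T$ and a quartic form $\tilde f$ on $\mathbb T^*$. We derive two integrability conditions on them.

**First condition.** The tensor $T$ is proportional to the Schouten bracket $[r,r]$. The Jacobi identity $[r,[r,r]]=0$ reads $r^{ij}t_i\wedge(t_j\cdot T)=0$. The modules $\mathfrak g\otimes\mathbf{35}=\mathbf{189}\oplus\mathbf{256}\oplus\mathbf{45}\oplus\mathbf{35}$ and $\mathfrak g\otimes\overline{\mathbf{35}}$ have no common constituent. The terms in $f$ and in $\tilde f$ therefore vanish separately.

Put $\varphi=r^{ij}t_i\otimes(t_j\cdot f)$. Evaluate the $f$ part of the identity on four pairs $(y_k,p_k)$, where the $p_k$ form a basis with dual basis $e_k$. This gives

$$\sum_{k=1}^4\varphi(y_k,p_k;\,y_1,\dots,\widehat{y_k},\dots,y_4,e_k)=0 .$$

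Vary the basis by $e_1\to e_1+se_2$ and $p_2\to p_2-sp_1$. We learn that

$$\varphi(y_1,p;y_2,y_3,y_4,e)-\varphi(y_2,p;y_1,y_3,y_4,e)$$

vanishes whenever $p(e)=0$, so it equals $c(y_1,\dots,y_4)\,p(e)$. It is also symmetric in $y_3$ and $e$. Choosing $p(y_3)=0\ne p(e)$ gives $c=0$. Hence $\varphi$ is symmetric in its five vector arguments. Equivalently, for every $p$,

$$\varpi_p=r\big(dx,p;\,x,df(x)\big)\quad\text{is a closed one-form on }\mathbb T.\tag{4.5}$$

**Second condition.** Let $\psi^{ij}$ be the coefficient of $t_j$ in $r^{ia}t_a\cdot\varphi$, that is,

$$\psi^{ij}=r^{ia}c_{ab}{}^jr^{bk}\,t_k\cdot f+r^{ia}r^{jb}\,t_a\cdot t_b\cdot f .$$

Antisymmetrizing gives

$$\psi^{ij}-\psi^{ji}=T^{ijk}\,t_k\cdot f.\tag{4.6}$$

Evaluate (4.6) on $(y_1,p)$ and $(y_2,p)$, and view the result as a two-form on $\mathbb T$ with arguments $y_1,y_2$. The symmetry of $\varphi$ is shared by every $t_a\cdot\varphi$. The left side therefore has the form $\partial_{y_2}h_{y_1}-\partial_{y_1}h_{y_2}$, with $h_y(x)$ linear in $y$, and so it is exact. On the right, the first term of (4.4) drops out because $p_1=p_2$. It follows that

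$$\epsilon(y_1,y_2,x,v(x))\ \text{ is closed},\qquad v(x)=\mathcal H_p\,df(x),\qquad \mathcal H_p=\tilde f(p,p,\cdot,\cdot).$$

This two-form is homogeneous of positive degree, and its contraction with the Euler vector is zero. By Cartan's formula it vanishes. Thus $\mathcal H_p\,df(x)=q_p(x)\,x$ for a scalar $q_p$.

Suppose that some $q_p\neq0$. Then $\mathcal H_p$ is surjective, so it is invertible for generic $p$. For generic $p$ and $p'$, a generic $x$ is an eigenvector of $\mathcal H_{p'}\mathcal H_p^{-1}$, so this matrix is scalar. Hence $\mathcal H_p=h(p)\mathcal H$, with $h$ quadratic and $\mathcal H$ invertible. But $\mathcal H_p$ is proportional to the Hessian of $\tilde f$, so $\partial^lh\,\mathcal H^{mn}$ is symmetric in $l,m$. This forces $h=0$, a contradiction. Therefore $v=0$, which in components reads

$$\tilde f^{\,abcn}f_{npqs}=0.\tag{4.7}$$

**Reality.** Let $L\subset\mathbb T^*$ be the span of the covectors $df(x)$, so that $f\in S^4L$. The real forms $\mathfrak{so}(6)=\mathfrak{su}(4)$ and $\mathfrak{so}(4,2)=\mathfrak{su}(2,2)$ preserve Hermitian forms on $\mathbb T$. For real $T$, the quartic $\tilde f$ is a nonzero multiple of the Hermitian conjugate of $f$. Equation (4.7) then says that $L$ is isotropic.

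For the sphere the Hermitian form is definite, so $L=0$ and $T=0$.

For AdS₅, $L$ lies in an isotropic two-plane. These planes are the points of the conformal boundary, and we move ours to the point at infinity. Then $f$ and $\tilde f$ have dilatation weight 2 and Lorentz spins $(2,0)$ and $(0,2)$. The weight 2 part of $\Lambda^3\mathfrak g$ is spanned by $P\wedge P\wedge M$ and $P\wedge P\wedge D$. It contains these spins exactly once, as the tensors (1.4).

Conversely, (1.4) gives $R=0$ by the cyclic identity for $C$, and $\Sigma=0$ because $C$ is traceless. This proves result 2.

## 5 Vacuum spacetimes & $r$-matrices

We now construct $r$-matrices with $C\ne0$. Use Poincaré coordinates, $ds^2=(dx^\mu dx_\mu+dz^2)/z^2$, and let $\Delta=x^\mu\partial_\mu+z\partial_z$. With $u\wedge v=u\otimes v-v\otimes u$, consider

$$r=\partial_\mu\wedge A^\mu+\tfrac12\theta^{\mu\nu}\partial_\mu\wedge\partial_\nu,\qquad A^\mu=\xi^\mu\Delta+(\text{Lorentz generator}),\tag{5.1}$$

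where $\theta$ and $\xi$ are constant. Let $\mathfrak f$ be the space of linear functions $\alpha=\alpha_\mu x^\mu$. The vector field $A_\alpha=\alpha_\mu A^\mu$ acts on $\mathfrak f$, and we define $[\alpha,\beta]=A_\alpha\beta-A_\beta\alpha$. The NC structure and its divergence are

$$\Theta^{\mu\nu}=[x^\mu,x^\nu]+\theta^{\mu\nu},\qquad \Theta^{\mu z}=\xi^\mu z,\qquad I^\mu=4\xi^\mu-\operatorname{tr}\operatorname{ad}x^\mu.\tag{5.2}$$

We identify $\mathfrak f$ with the dual of the translations, so that $\alpha([A,\partial_\mu])=-\partial_\mu(A\alpha)$. Substituting (5.1) in (1.2), we find that the only nonzero components of $T$ have two or three translation legs. They are, respectively,

$$\mathcal C(\alpha,\beta)=[A_\alpha,A_\beta]-A_{[\alpha,\beta]},\qquad \theta(\alpha,[\beta,\gamma])+\text{cyclic}.\tag{5.3}$$

For the Poincaré algebra, this decomposition of the YB equation goes back to Zakrzewski [21].

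The module (4.3) has no part of weight 3, and its part of weight 2 consists of the tensors (1.4). So the weak YB equations require $\theta$ to be a cocycle and $\mathcal C$ to be a Weyl tensor. The latter amounts to three conditions:

- The cyclic sum of $\mathcal C(\alpha,\beta)\gamma$ must vanish. It equals the cyclic sum of $[\alpha,[\beta,\gamma]]$, so $\mathfrak f$ must be a Lie algebra.
- The coefficient of $\Delta$ in $\mathcal C$ must vanish, so $\xi([\alpha,\beta])=0$.
- The Ricci contraction of $\mathcal C$ must vanish.

Regard $\mathfrak f$ as the left-invariant vector fields on its simply connected group. The second condition gives $\xi=d\chi$. Define a Lorentzian metric and a connection by

$$h(\alpha,\beta)=e^{2\chi}\alpha_\mu\beta^\mu,\qquad \nabla_\alpha\beta=A_\alpha\beta.\tag{5.4}$$

The connection is torsion-free and preserves $h$, and its curvature is $\mathcal C$. The third condition is therefore the vacuum Einstein equation for $h$. Left translations act simply transitively and rescale $h$ by constants.

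Conversely, suppose a group acts simply transitively by homotheties on a vacuum spacetime. Then the metric has the form (5.4). Its Levi-Civita connection is left-invariant and defines the $A^\mu$.

The solutions of the form (5.1) are thus exactly the vacuum spacetimes with a simply transitive homothety group, together with a two-cocycle $\theta$. Such a solution satisfies the cYBE precisely when the spacetime is flat. In appendix B we prove that any $r\in\Lambda^2\mathfrak{so}(4,2)$ satisfying (1.4) with $C$ of type I, II or D has the form (5.1). This completes result 3.

## 6 Examples

One family contains all our examples. Let $a,c=0,1,2$, and let $M^a=x^a\partial_3-x^3\partial^a$. For a constant $\kappa$ and a nonzero symmetric tensor $S_{ac}$, take

$$r=\kappa\,\partial_3\wedge\Delta+S^a{}_c\,\partial_a\wedge M^c,\qquad \Theta=\partial_3\wedge\big(\kappa\Delta-S^a{}_cx^c\partial_a\big).\tag{6.1}$$

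The only nonzero bracket is $[x^3,x^a]=(\kappa-S)^a{}_cx^c$. From (5.3),

$$\mathcal C(x^3,x^a)=(S^2-\kappa S)^a{}_cM^c,\qquad \mathcal C(x^a,x^c)=S^a{}_dS^c{}_e[M^d,M^e].\tag{6.2}$$

The nonzero Ricci components are $\kappa\operatorname{tr}S-\operatorname{tr}S^2$ and $(\kappa-\operatorname{tr}S)S^{ac}$. We therefore have a solution if and only if

$$\operatorname{tr}S=\kappa,\qquad \operatorname{tr}S^2=\kappa^2,\tag{6.3}$$

and then $I=2\kappa\,\partial_3$. The associated vacuum metric is

$$h=e^{2\kappa s}ds^2+(e^{2sS})_{ac}\,dy^ady^c .$$

The cYBE fails whenever $S^2\neq\kappa S$. The modified cYBE then fails too, since a nonzero tensor (1.4) is not invariant.

### 6.1 Unimodular examples

For $\kappa=0$ we obtain solutions of ordinary type IIB supergravity. Put $Y^a=-S^a{}_cx^c$. Equation (2.1) gives

$$ds^2=\frac{dx^adx_a+dz^2}{z^2}+\frac{z^4(dx^3)^2-(Y_adx^a)^2}{z^2\,(z^4+Y_cY^c)}+ds^2(S^5),$$
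$$B=\frac{Y_a\,dx^a\wedge dx^3}{z^4+Y_cY^c},\qquad e^{2\Phi}=\frac{z^4}{z^4+Y_cY^c},$$
$$F_3=4\,\iota_{\partial_3}\iota_Y\,\omega_{\rm AdS_5},\qquad F_5=4\big(e^{2\Phi}\omega_{\rm AdS_5}+\omega_{\rm S^5}\big).\tag{6.4}$$

For the first example, write $dx^adx_a=-2dx^+dx^-+(dx^2)^2$ and take

$$Y=\eta\,(x^+\partial_2-x^2\partial_-),\qquad Y_adx^a=\eta\,d(x^+x^2),\qquad Y_aY^a=\eta^2(x^+)^2.\tag{6.5}$$

The tensor $S$ is symmetric because $Y_adx^a$ is closed. It satisfies $S^3=0$ and $S^2\neq0$. Hence (6.3) holds and the cYBE fails, with $C$ of type N. Since $Y_aY^a\geq0$, the background (6.4) is smooth for all $z>0$. This proves result 4. Reversing the relative sign in $Y$ would turn it into a null rotation and give the Abelian twist of [22].

For the second example take

$$S^a{}_c=\eta\begin{pmatrix}1&\sqrt3&0\\-\sqrt3&1&0\\0&0&-2\end{pmatrix}.\tag{6.6}$$

This is symmetric once the first index is lowered. Its eigenvalues are the cube roots of $-8\eta^3$, so (6.3) holds. The metric $h$ is Petrov's homogeneous vacuum [23], which is of type I. Here $Y$ can be timelike, and (6.4) is defined away from $z^4+Y_aY^a=0$.

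These solutions can be checked without section 3. T-dualize (6.4) along $x^3$, call the dual coordinate $s$, and set $x=e^{sS}y$. The $B$-field disappears, $e^{2\Phi}$ becomes $z^2$, and the metric becomes

$$\gamma_{ac}\,dy^ady^c+z^2\,ds^2+z^{-2}dz^2+ds^2(S^5),\qquad \gamma=z^{-2}e^{2sS}.$$

For $S=0$ this is the smeared D2-brane solution. The field equations involve $\gamma$ through $\det\gamma$ and the current $j=\gamma^{-1}d\gamma=2S\,ds-2\,dz/z$. The current enters through $\operatorname{tr}(j\otimes j)$, its divergence, and its contraction with $d\Phi$. When $\operatorname{tr}S=\operatorname{tr}S^2=0$, none of these depends on $S$, in agreement with (6.3).

### 6.2 Non-unimodular examples

For $\kappa\ne0$ take $S=\kappa\operatorname{diag}(p_0,p_1,p_2)$. Then (6.3) becomes the Kasner relations $\sum p_a=\sum p_a^2=1$. Thus

$$\Theta=\kappa\,\partial_3\wedge\Big(z\partial_z+\sum_a(1-p_a)x^a\partial_a\Big),\qquad I=2\kappa\,\partial_3,\tag{6.7}$$

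solves generalized supergravity at every point of the Kasner circle. It is a YB deformation only at the three points where one exponent equals 1.

No solution with $C\neq0$ is a YB deformation of AdS₅ in a different gauge. Suppose two deformations of AdS₅ are related by a five-dimensional diffeomorphism and $B\to B+d\Lambda$. In both, the part of $Q$ containing $\omega_{\rm S^5}$ is just $4\omega_{\rm S^5}$. The gauge transformation multiplies $Q$ by $e^{d\Lambda}$, so $d\Lambda=0$. The diffeomorphism is then an isometry of $G$ that matches the two bivectors. By (4.1) it matches the two $r$-matrices, and hence their YB tensors.

## 7 Holographic noncommutativity

In [5] it was argued, by counting components, that $\Theta$ is fixed by its value at $z=0$. We now determine the exact ambiguity for bi-Killing bivectors.

For a Killing vector $k$, let $\Theta_k^{MN}=\nabla^Mk^N-\nabla^Nk^M$. For a translation, $\Theta_k=2k\wedge z\partial_z$. This is bi-Killing, since it is (5.1) with $\theta=0$, $\xi=2k$ and

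$$A_\alpha\beta=\xi(\alpha)\beta+\xi(\beta)\alpha-(\alpha_\mu\beta^\mu)\,\xi_\nu x^\nu .$$

It vanishes on the boundary and has divergence $8k$. The adjoint representation is irreducible, so all three properties hold for every Killing vector $k$.

Given any bi-Killing $\Theta$, it follows that

$$\Theta^{(0)}=\Theta-\tfrac18\Theta_I\tag{7.1}$$

is unimodular and has the same boundary value. The unimodular elements of $\Lambda^2\mathfrak{so}(4,2)$ form the module $\mathbf{45}\oplus\overline{\mathbf{45}}$, which is irreducible over the reals. Restriction to the boundary is equivariant, and it is nonzero on $\partial_1\wedge\partial_2$. It is therefore injective on this module. The boundary value thus fixes $\Theta^{(0)}$, and $I$ fixes the rest. In particular, holographic noncommutativity holds for all bi-Killing deformations of AdS₅ with $I=0$, including those with $C\neq0$.

The vector $I$ cannot be omitted from the data. The last example in section 6 of [5], which originates in [24], has

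$$\Theta=2\eta\,(z\partial_z\wedge\partial_0-\rho\,\partial_\rho\wedge\partial_1),$$

where $\rho$ is the radius in the $(x^2,x^3)$ plane. The reflection $x^0\to-x^0$ gives a second solution of the cYBE, with the same boundary value and a different bulk value. This proves result 5.

## 8 Discussion

The open string description of [5] applies to a strictly larger class of backgrounds than YB deformations. For AdS₅×S⁵ the bi-Killing members of this class are characterized by (1.4). The field equations see only a Ricci-like part of $T$. On the sphere, positivity removes the rest, while on AdS₅ a four-dimensional Weyl tensor survives.

The weak YB equations do not involve the metric. The $r$-matrices of section 6.1 lie in the Poincaré algebra, so they deform every type II solution with $B=0$ and a warped $\mathbb R^{1,3}$ factor. In particular the conjecture of [7, 8] already fails for flat space, with no RR fields.

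Our analysis assumes bosonic generators, the bi-Killing ansatz and the RR fields (2.1). The criterion (1.4) covers all Petrov types, but for types III and N we have not classified the $r$-matrices outside the family (5.1).

The classical limit of a Drinfeld twist always solves the cYBE, so the solutions with $C\neq0$ do not come from conformal twists. Their boundary bivectors are nevertheless Poisson. We do not know whether they have NC gauge theory duals, or whether their $\sigma$-models are integrable. The smooth background (6.5) is the simplest place to study both questions.

## Appendix A: The dilaton equation

Here we derive the second equation in (3.7), assuming $R=0$. Define

$$\ell_{imn}=\langle\mathcal L_ie_m,e_n\rangle,\qquad w_{Amn}=(e_A)^i\ell_{imn},\qquad \tau_m=(\mathcal L_ie_m)^i=w^n{}_{mn}.$$

Note that $\ell_{imn}$ is antisymmetric in $m,n$. By (3.3) and (3.4),

$$\delta F_{mnp}=w_{mnp}+w_{npm}+w_{pmn},\qquad \delta F_{mn\bar p}=w_{\bar pmn},\qquad \delta\operatorname{div}e_m=\tau_m .$$

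The part of $\mathcal R'-\mathcal R$ linear in $r$ is

$$2\tau_m\operatorname{div}e^m+2e^m\cdot\tau_m+2(e^m)^ik_i\cdot\operatorname{div}e_m-[e^m,e^n]^i\ell_{imn}.$$

By (3.2) and $r^{ij}\ell_j{}^{mn}\ell_{imn}=0$, the second and fourth terms add up to $2(e^n)^i\,e^m\cdot\ell_{imn}$. Since $k_i\cdot\operatorname{div}e_m=\operatorname{div}(\ell_{imn}e^n)$, the third term equals $-2\tau_m\operatorname{div}e^m-2(e^n)^i\,e^m\cdot\ell_{imn}$. The total is zero.

The quadratic part is

$$\tau_m\tau^m+2(e^m)^ik_i\cdot\tau_m+w_{mnp}w^{nmp}-\tfrac12w_{Amn}w^{Amn}.$$

The last term vanishes because $\langle k_i,k_j\rangle=0$. In the second, (3.2) gives $k_i\cdot\tau_m=(\mathcal L_i\mathcal L_le_m)^l+r^{lj}c_{ij}{}^k(\mathcal L_le_m)_k$. Differentiating the constant $\langle e_m,e_n\rangle$ along $k_l$ and $k_i$ gives

$$2(e^m)^i(\mathcal L_i\mathcal L_le_m)^l=(e^m)^i(e^n)^lc_{il}{}^k\ell_{kmn}-\tau_m\tau^m-w_{mnp}w^{nmp}.$$

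What remains is

$$\big(r^{ia}r^{jb}c_{ab}{}^k+2r^{ka}r^{ib}c_{ab}{}^j\big)(e^m)_i(e^n)_j\,\ell_{kmn}=T^{ijk}(e^m)_i(\mathcal L_ke_m)_j .$$

As in section 3.1, this is $\frac12\Sigma$ evaluated on the one-form parts of $e^m$ and $e_m$. The pairing on $V_+$ is $2G^{-1}$ in terms of these one-forms, so the result is $\frac14G_{MN}\Sigma^{MN}$.

## Appendix B: Petrov types I, II and D

Let $r\in\Lambda^2\mathfrak{so}(4,2)$ satisfy (1.4). Split $\mathbb T=U\oplus\tilde U$ into dilatation eigenspaces, with coordinates $x=(\lambda,\mu)$. Translations map $U\to\tilde U$, and special conformal generators $K$ map $\tilde U\to U$. Hermitian conjugation exchanges $\tilde U$ and $U^*$.

The quartic $f=f(\lambda)$ is the Weyl spinor of $C$. Types I, II and D are those for which $f$ has no root of multiplicity three or more. In particular $L=U^*$. We must show that $r$ has no component of dilatation weight $\le0$.

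**Negative weights.** Differentiate (4.5) along $m\in\tilde U$. The one-form $r(dx,p;m,df)$ is closed, and its coefficients are cubics in $\lambda$ alone. Its $d\mu$ components must therefore vanish. So $r(y,p;m,q)=0$ for $y,m\in\tilde U$ and $q\in U^*$. By conjugation, the same holds with the condition $y\in\tilde U$ replaced by $p\in U^*$. This says that $K$ occurs in $r$ only in terms $P\wedge K$.

Hence $r=r_0+r_1+r_2$, graded by weight. The part $r_0$ solves the cYBE, because $T$ has no weight 0 part. It also satisfies (4.5) on its own, because that condition is linear and respects the grading.

**Two facts about $f$.** Let $\Pi$ be the span of $\partial_1f$ and $\partial_2f$. Call $f$ *special* if it is equivalent to $\lambda_1^4+\lambda_2^4$ or $\lambda_1^2\lambda_2^2$, and in that case use these coordinates. Otherwise use any coordinates. On $\tilde U$ use the conjugate basis.

(i) *An element of $\mathfrak{gl}(U)$ that preserves $\Pi$ is diagonal, and it is scalar unless $f$ is special.*

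If a nonzero nilpotent preserves $\Pi$, then every cubic in $\Pi$ is divisible by a fixed square, so $f$ has a triple root. The stabilizer of $\Pi$ in $\mathfrak{sl}(U)$ therefore contains no nilpotent and has dimension at most one. If it contains a nonzero semisimple element, then $\Pi$ is spanned by two monomials in its eigenbasis. Of the six pairs of monomials, two give a triple root, two violate $\partial_1\partial_2f=\partial_2\partial_1f$, and two give the special quartics.

(ii) *If $N\in\mathfrak{gl}(U)$ and $df(N\,d\lambda)$ is closed, then $N$ is diagonal.*

If $N$ is not scalar, then in a Jordan basis closedness reads $\partial_2^2f=0$ or $\partial_1\partial_2f=0$. The first gives a triple root. In the second case $N$ preserves $\Pi$, and (i) applies.

**Invariance of $r_0$.** We show that $r_0$ commutes with the diagonal Cartan subalgebra $\mathfrak t$. Up to conjugation there are three blocks to consider.

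First, for $m\in\tilde U$, $p\in\tilde U^*$, $y\in U$ and $q\in U^*$, write $r_0(y,p;m,q)=q(N_{m,p}\,y)$. The one-form $df(N_{m,p}\,d\lambda)$ is closed, so $N_{m,p}$ is diagonal by (ii). By conjugation this block is also diagonal in $(m,p)$.

Second, write $r_0(m,p;y,q)=q(X_{m,p}\,y)$. The $d\lambda\wedge d\mu$ part of $d\varpi_p=0$ gives $d\big[df(X_{m,p}\lambda)\big]=df(N_{m,p}\,d\lambda)$. Contracting with the Euler vector shows that $4X_{m,p}-N_{m,p}$ annihilates $f$, and so preserves $\Pi$. Thus $X_{m,p}$ is diagonal by (i). By conjugation this block too is diagonal in $(m,p)$.

Third, when all arguments lie in $U$ or $U^*$, antisymmetry gives

$$r_0(y,p;x,q)=a(y,x)\,\epsilon(p,q)+\epsilon(y,x)\,b(p,q),$$

with $a$ and $b$ symmetric. Now (4.5) says that the Poisson bracket of $\epsilon(p,df)$ with $a(\lambda,\lambda)$ equals $10\,b(p,df)$. The element of $\mathfrak{sl}(U)$ generated by $a$ therefore preserves $\Pi$. By (i), either $a=b=0$, or $f$ is special and $a\propto\lambda_1\lambda_2$. In the latter case $\partial_1f$ and $\partial_2f$ are eigenvectors of this element, so $b$ is off-diagonal, like $a$. This block is $\mathfrak t$-invariant as well.

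**Vanishing of $r_0$.** We now have $r_0\in\sum_{\alpha>0}c_\alpha E_\alpha\wedge E_{-\alpha}+\Lambda^2\mathfrak t$. The component of its YB tensor along $E_\alpha\wedge E_{-\alpha}\wedge\mathfrak t$ is $c_\alpha^2[E_\alpha,E_{-\alpha}]$. Hence $c_\alpha=0$, and $r_0=\sum s^{ab}E_{aa}\otimes E_{bb}$ with $s$ antisymmetric.

Put $h_a=\sum_bs^{ab}x^b\partial_b$. Condition (4.5) says that $(h_af)\,dx^a$ is closed for each $a$, so $h_af\propto(x^a)^4$. Since $s^{aa}=0$, this monomial does not occur in $h_af$, and $h_af=0$. The legs of $r_0$ therefore annihilate $f$, and by reality they annihilate $\tilde f$. Unless $f$ is a single monomial, this forces $r_0=0$.

The remaining case is $f=\lambda_1^2\lambda_2^2$, with $r_0=c\,H\wedge\tilde H$, where $H,\tilde H$ span the Cartan subalgebra of the complexified Lorentz algebra. Suppose that $c\neq0$. On a vector of weight $w$ under $H,\tilde H$, the Schouten bracket with $r_0$ is, up to sign, the wedge product with

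$$t_w=c\big(w(\tilde H)H-w(H)\tilde H\big).$$

The part $r_1$ has half-integer spins, so it contains only weights $w\neq0$, for which $t_w\neq0$. The equation $[r_0,r_1]=0$ then gives $r_1=\sum_wt_w\wedge P_w$, where $P_w$ is a translation of weight $w$. Since $P_w\cdot r_0=-t_w\wedge P_w$, a complex translation removes $r_1$, and it leaves $T$ unchanged. Afterwards $T\propto[r_0,r_2]$, which has no component with $w=0$. But $T$ itself has $w=0$, so $T=0$, a contradiction.

Thus $r=r_1+r_2$, which is the form (5.1).
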